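\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\Id}{\operatorname{Id}}
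\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Curved period maps and a nonlinear Kodaira principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $L_\infty$-morphism inducing the period map of a compact
K\"ahler manifold $X$ to almost complex structures that are not
integrable. We deduce that, for every $o$ in the obstruction cone of $X$,
the algebra of forms with the differential $\debar+\bi_o$ has the homotopy
type of the de Rham algebra. This gives equations of degrees
$1,\ldots,\dim X-1$ for the cone. Kodaira's principle consists of the
linear ones, and every degree gives new conditions on suitable projective
manifolds. On an arbitrary compact complex manifold, the cohomology of
$\debar+\bi_o$ satisfies the Fr\"olicher inequalities.
\end{abstract}

\subjclass{14D07, 32G05, 17B70, 13D10}
\keywords{Period map, $L_\infty$-algebras, Cartan homotopies, obstructions,
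normal cone, Massey products}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold of dimension $n$, with algebra of
differential forms $A=\oplus A^{p,q}$ and Kodaira--Spencer algebra $K$.
Fiorenza and Manetti \cite{FM} proved that the period map $\mathcal{P}^p$
of the Kuranishi family of $X$ comes from a linear $L_\infty$-morphism
\[ \mathfrak{p}^p\colon K\to C^p,\qquad
\mathfrak{p}^p(\xi)=(\bl_\xi,\bi_\xi),\]
where $\bi$ is the contraction, $\bl$ is the holomorphic Lie derivative
and $C^p$ controls a Grassmannian. Since Grassmannians are smooth, their
theorem implies \emph{Kodaira's principle} \cite{Cle,Man04,Ran}: for every
obstruction $o\in H^2(X,T_X)$, the maps
\[ m_1(o)=\bi_o\colon H^{p,q}(X)\to H^{p-1,q+2}(X)\]
vanish. The construction has since been extended to polyvector fields
\cite{FM09} and to derived stacks \cite{DN}, written on minimal models
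\cite{BM}, and adapted to positive characteristic \cite{BT,Zou}. The
K\"ahler hypothesis in Kodaira's principle has been weakened to the
vanishing of some Fr\"olicher differentials \cite[Cor.~8.8.4]{Man22},
\cite[Thm.~1.3]{WX}. To our knowledge, all the conditions on $o$ obtained
in this way are linear.

The operator $\bi_o$ carries more information than its action in
cohomology. It is a derivation of square zero that anticommutes with
$\debar$, so that
\[ A_o=(A,\debar+\bi_o)\]
is a commutative differential graded algebra. Its cohomology is computed
by a differential $\sum_j m_j(o)$ on Dolbeault cohomology, where
\[ m_j(o)\colon H^{p,q}(X)\to H^{p-j,q+j+1}(X),\qquad 1\le j\le n-1,\]
is a Massey product $\langle o,\ldots,o,-\rangle$ of degree $j$ in $o$.
We study $A_o$ when $o$ lies in the \emph{obstruction cone}
$\sC\subseteq H^2(X,T_X)$, the fibre at the origin of the normal cone to
the Kuranishi space in $H^1(X,T_X)$. This scheme contains every
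curvilinear obstruction, its linear span is the space of all obstructions,
and its dimension bounds the codimension of the Kuranishi space.

\medskip
We prove the following results.
\begin{enumerate}
\item The morphisms $\mathfrak{p}^p$ are induced by the weight zero part
of a graded linear $L_\infty$-morphism, which assigns periods to
non-integrable structures (Theorem~\ref{thm.rees}). Correspondingly, the
period map extends to the formal neighbourhood of $0$ in $H^1(X,T_X)$,
where it satisfies a higher order form of Griffiths transversality
(Theorem~\ref{thm.matrix} and Proposition~\ref{prop.trans}).

\item If $X$ is compact K\"ahler and $o\in\sC$, then $A_o$ and the de Rham
algebra have isomorphic minimal $C_\infty$-models
(Theorem~\ref{thm.homotopy}). All the polynomials $m_1,\ldots,m_{n-1}$
vanish on the scheme $\sC$, and every component of the Kuranishi space has
dimension at least
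\[ h^1(X,T_X)-\dim\{o\mid m_1(o)=\cdots=m_{n-1}(o)=0\}\]
(Corollaries~\ref{cor.kodaira} and~\ref{cor.dimension}).

\item If $X$ is any compact complex manifold and $o\in\sC$, then
$\dim H^k(A_o)\ge b_k(X)$ for every $k$ (Theorem~\ref{thm.cone}).

\item No degree in (2) is redundant: for every $n\ge 2$ there are a
projective $n$-fold and a class $o$ whose first nonzero Massey product is
$m_{n-1}(o)$ (Theorem~\ref{thm.curves}). In (3), equality can hold in all
degrees without Fr\"olicher degeneration, and $\sC$ cannot be replaced by
the space of all obstructions (Section~\ref{sec.nonkaehler}).
\end{enumerate}
The last counterexample has a degenerate Fr\"olicher spectral sequence but
is not K\"ahler. We do not know whether, on a K\"ahler manifold, the $m_j$
with $j\ge2$ vanish on the whole span of $\sC$.

\medskip
Several ingredients come from elsewhere. The conjugation formula of
Lemma~\ref{lem.curvature} is known \cite[Thm.~3.4]{LRY}, and homological
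perturbation is applied to the periods of integrable structures in
\cite{BM}. The differential $\debar+\bi_o$ is an analogue of the one that
Carrell and Lieberman attach to a vector field \cite{CL}. The role of the
normal cone in obstruction theory is explained in \cite{BF}. Linear and
quadratic equations for such cones occur in the theory of virtual cycles,
as the cone reduction of Kiem and Li \cite{KL} and the isotropy of Oh and
Thomas \cite{OT}; see also \cite{KP}. A nonlinear condition of Hodge
theoretic origin for a different problem, the smoothing of nodes, is due
to Rollenske and Thomas \cite{RT}.

Part~1 constructs the extended period map, Part~2 applies it to
obstructions, and Part~3 contains the examples.

\medskip
\textbf{General notation.}
We work over $\C$, and $X$ is a compact complex manifold of dimension $n$.
It is K\"ahler only when we say so. Our conventions on differential graded
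Lie algebras (DGLAs) and $L_\infty$-algebras are those of \cite{FM}. The
letter $B$ denotes a complete Noetherian local $\C$-algebra with maximal
ideal $\mm$ and residue field $\C$. Tensor products with $B$ and with its
ideals are $\mm$-adically completed.

\bigskip
\part{Periods of non-integrable structures}

\section{Twisted Dolbeault complexes}\label{sec.twisted}

Let $d=\de+\debar$ and let $F^p=\oplus_{i\ge p}A^{i,*}$ be the Hodge
filtration. The DGLA $K=\oplus_qA^{0,q}(T_X)$ has differential $D=-\debar$.
For $a\in K$, the contraction $\bi_a$ is a derivation of $A$ that lowers
the holomorphic degree $p$ by one, while $\bl_a=[\de,\bi_a]$ preserves $p$.
We shall use the Cartan formulas \cite[Lemma~11.1]{FM}
\begin{equation}\label{eq.cartan}
[\debar,\bi_a]=-\bi_{Da},\qquad [\bi_a,\bl_b]=\bi_{[a,b]},\qquad
[\bi_a,\bi_b]=0.
\end{equation}

A \emph{retraction} of a complex $(V,d)$ onto a complex $(W,\delta)$
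consists of chain maps $\iota\colon W\to V$, $\pi\colon V\to W$ and an
operator $h$ of degree $-1$ on $V$ such that
\[\pi\iota=\Id,\qquad \iota\pi-\Id=dh+hd,\qquad h\iota=0,\quad \pi h=0,
\quad h^2=0.\]
We recall the perturbation lemma, see e.g.\ \cite{HK}.

\begin{lemma}\label{lem.hpl}
Let $\mu$ be an odd operator on $V$ with $(d+\mu)^2=0$, and assume that
$h\mu$ is nilpotent or $\mm$-adically nilpotent. Then
\[ \sum_{k\ge0}(h\mu)^k\iota,\qquad \sum_{k\ge0}\pi(\mu h)^k,\qquad
\sum_{k\ge0}(h\mu)^kh\]
form a retraction of $(V,d+\mu)$ onto $W$ with the differential
$\delta+\sum_{k\ge0}\pi\mu(h\mu)^k\iota$.
\end{lemma}

Fix a Hermitian metric, K\"ahler if $X$ is so, and identify $H^2(X,T_X)$
and the Dolbeault cohomology $H=\oplus H^{p,q}$ with spaces of harmonic
forms. Write $H^k=\oplus_{p+q=k}H^{p,q}$. Hodge theory gives a retraction
$(\iota,\pi,h)$ of $(A,\debar)$ onto $(H,0)$ that preserves $p$. We perturb
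it in two ways.

Perturbing by $\de$ gives a retraction $(\iota',\pi',h')$ of $(A,d)$ onto
a complex $(H,\delta)$. The operators $\iota',\pi',h',\delta$ differ from
$\iota,\pi,h,0$ by terms that raise $p$. If $r_k$ is the rank of
$\delta\colon H^k\to H^{k+1}$, then
\begin{equation}\label{eq.betti}
\dim H^k=b_k(X)+r_k+r_{k-1}.
\end{equation}
Thus $\delta=0$ exactly when the Fr\"olicher spectral sequence degenerates
at $E_1$. In this case we identify $H^*(X,\C)$ with $H$ by means of $\pi'$.

Now let $o\in K^2$ be a cocycle. By \eqref{eq.cartan} we have
$(\debar+\bi_o)^2=0$, and perturbing by $\bi_o$ gives a retraction
$(\iota_o,\pi_o,h_o)$ of $A_o=(A,\debar+\bi_o)$ onto $(H,m(o))$, where
\[ m(o)=\sum_{j\ge1}m_j(o),\qquad m_j(o)=\pi\bi_o(h\bi_o)^{j-1}\iota.\]
The operator $m_j(o)$ has bidegree $(-j,j+1)$, so it vanishes for $j\ge n$.

\begin{definition}
The $j$-th \emph{Massey power} is the homogeneous polynomial map
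$m_j\colon H^2(X,T_X)\to\Hom^1(H,H)$ of degree $j$ given by this formula.
\end{definition}

\begin{remark}\label{rem.invariance}
The ranks of $m(o)$ and the first nonzero $m_j(o)$ depend only on the
cohomology class of $o$. They can be computed from any $p$-preserving
retraction of an $\bi_o$-stable bigraded subcomplex of $(A,\debar)$ with
cohomology $H$. Indeed, for $b\in K^1$ we have
$e^{-\bi_b}(\debar+\bi_o)e^{\bi_b}=\debar+\bi_{o-Db}$. Two sets of choices
are therefore related by a chain map $H\to H$ equal to the identity plus
terms that lower $p$, and this map conjugates the two differentials.
\end{remark}

\section{The curved period morphism}\label{sec.rees}

The \emph{curvature} of an element $\xi\in K^1\otimes\mm$ is
\[ R(\xi)=D\xi+\frac12[\xi,\xi]\in K^2\otimes\mm.\]
It satisfies the Bianchi identity $DR(\xi)+[\xi,R(\xi)]=0$, and it vanishes
if and only if $\xi$ defines a deformation of $X$ over $B$.

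\begin{lemma}\label{lem.curvature}
For every $\xi\in K^1\otimes\mm$ we have
$e^{-\bi_\xi}de^{\bi_\xi}=d+\bl_\xi-\bi_{R(\xi)}$.
\end{lemma}

\begin{proof}
By \eqref{eq.cartan}, $[d,\bi_\xi]=\bl_\xi-\bi_{D\xi}$ and
$[[d,\bi_\xi],\bi_\xi]=-\bi_{[\xi,\xi]}$, while the further commutators
with $\bi_\xi$ vanish.
\end{proof}

If $R(\xi)\ne0$, the submodules $e^{\bi_\xi}(F^p\otimes B)$ need not be
subcomplexes. We therefore replace the Hodge filtration by its Rees lattice
\[ \widetilde A=\bigoplus_{p\in\mathbb{Z}}F^ps^{-p}\subseteq A[s,s^{-1}],\]
where $s$ is an indeterminate of degree $0$. Let $L=\Hom^*(A,A)$, with
differential $[d,-]$, and let $L_j$ be the subspace of the operators
sending $F^p$ into $F^{p-j}$ for every $p$. The stabilizer of
$\widetilde A$ in $L[s,s^{-1}]$ is the sub-DGLA
$\widetilde L=\oplus_jL_js^j$. Let $\chi$ be its inclusion, and consider
the suspended mapping cone
\[ C_\chi=\widetilde L\oplus L[s,s^{-1}][-1]\]
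with the $L_\infty$ structure of \cite[Section~4]{FM}.

On the other side, let $\varepsilon$ be an indeterminate of degree $-1$
with $d\varepsilon=1$, and set
\[ \widehat K=\C[\varepsilon]\otimes K=K\oplus\varepsilon K,\qquad
\widetilde K=K[s]\oplus\varepsilon sK[s]\subseteq\widehat K[s].\]
Both are DGLAs. We call \emph{weight} the degree in $s$.

\begin{theorem}\label{thm.rees}
The $\C[s]$-linear map
\[ \widetilde{\mathfrak{p}}\colon\widetilde K\to C_\chi,\qquad
\widetilde{\mathfrak{p}}(a+\varepsilon b)=(\bl_a+\bi_b,\bi_a),\]
is a linear $L_\infty$-morphism that preserves weights. Its weight zero
part, followed by the morphism induced by the inclusion of $L_0$ in the
stabilizer of $F^p$, is the morphism $\mathfrak{p}^p$ of
\cite[Thm.~12.1]{FM}.
\end{theorem}

\begin{proof}
The formulas \eqref{eq.cartan} imply
\[ [d,\bi_b]=\bl_b-\bi_{Db},\qquad [d,\bl_a]=\bl_{Da},\qquad
[\bl_a,\bl_b]=\bl_{[a,b]}.\]
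Together with \eqref{eq.cartan}, this is the well known statement that
$\Phi(a+\varepsilon b)=\bl_a+\bi_b$ is a morphism of DGLAs
$\widehat K\to L$. Since $\bl_a\in L_0$ and $\bi_b\in L_1$, it sends
$\widetilde K$ into $\widetilde L$. In $\widehat K$ we have
\[ d(\varepsilon x)+\varepsilon dx=x,\qquad
\varepsilon[x,y]=[\varepsilon x,y],\qquad [\varepsilon x,\varepsilon y]=0.\]
Hence $x\mapsto\Phi(\varepsilon x)$ is a Cartan homotopy from
$\widetilde K$ to $L[s,s^{-1}]$ with boundary $\chi\Phi$. By
\cite[Prop.~7.4]{FM}, the map $x\mapsto(x,\Phi(\varepsilon x))$ is a linear
$L_\infty$-morphism $\widetilde K\to C_{\chi\Phi}$. Its composition with
the linear morphism $(\Phi,\Id)\colon C_{\chi\Phi}\to C_\chi$ of
\cite[Section~6]{FM} is $\widetilde{\mathfrak{p}}$. The weight zero part
of $\widetilde K$ is $K$, and there
$\widetilde{\mathfrak{p}}(a)=(\bl_a,\bi_a)$.
\end{proof}

The Maurer--Cartan elements of $\widehat K$ are the elements
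$\xi-\varepsilon R(\xi)$, with $\xi$ arbitrary. Those of $\widetilde K$ are
the ones for which $R(\xi)$ is divisible by $s$. For these,
Lemma~\ref{lem.curvature} shows that the lattice
$e^{\bi_\xi}(\widetilde A\otimes B)$ is a subcomplex, and we regard it as
the period of $\xi$.

\section{Period matrices and transversality}\label{sec.matrix}

We now pass to finite matrices, and we use an ideal $I\subseteq\mm$ in
place of the parameter $s$. Set
\[\sF=\bigoplus_{j\ge0}I^j/\mm I^j.\]
Let $V,W$ be tensor products of copies of $A$ and $H$, graded by the total
holomorphic degree $p$. For $f\in\Hom^*(V,W)\otimes B$ and
$j\in\mathbb{Z}$, let $f_{(j)}$ be the component of $f$ that lowers $p$ by
$j$.

\begin{definition}
The operator $f$ is \emph{admissible} if $f_{(j)}$ has coefficients in
$I^j$ for every $j>0$. Its \emph{symbol} is then
\[ \sigma(f)=\sum_{j\ge0}(-1)^j\bigl(f_{(j)}\bmod \mm I^j\bigr)
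\in\Hom^*(V,W)\otimes\sF.\]
\end{definition}

\begin{lemma}\label{lem.symbol}
Compositions, tensor products and $\mm$-adically convergent sums of
admissible operators are admissible, and $\sigma$ commutes with these
operations.
\end{lemma}

\begin{proof}
Let $j\ge0$. In the sum $(fg)_{(j)}=\sum_{a+b=j}f_{(a)}g_{(b)}$, the terms
with $a,b\ge0$ have coefficients in $I^j$. In the other terms one of $a,b$
exceeds $j$, so their coefficients lie in $I^{j+1}\subseteq\mm I^j$. The
same argument applies to tensor products. The assertion on sums holds
because the ideals $I^j$ and $\mm I^j$ are closed, and
$I^j\cap\mm^k\subseteq\mm I^j$ for large $k$ by the Artin--Rees lemma.
\end{proof}

Let $\xi\in K^1\otimes\mm$. By Lemma~\ref{lem.curvature} we can perturb
$(\iota',\pi',h')$ by $\mu=\bl_\xi-\bi_{R(\xi)}$. We obtain a retraction
$(\iota_\xi,\pi_\xi,h_\xi)$ of $(A\otimes B,d+\mu)$ onto a complex
$(H\otimes B,\Delta_\xi)$. The \emph{period matrix} of $\xi$ is
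\[ \Pi_\xi=\pi'e^{\bi_\xi}\iota_\xi\in\Hom^0(H,H)\otimes B.\]

\begin{theorem}\label{thm.matrix}
Assume that $R(\xi)\in K^2\otimes I$, and let $\kappa$ be its image in
$K^2\otimes I/\mm I$, which is a cocycle by the Bianchi identity.
\begin{enumerate}
\item The matrix $\Pi_\xi$ is invertible and
$\Delta_\xi=\Pi_\xi^{-1}\delta\,\Pi_\xi$.
\item The operators $\iota_\xi,\pi_\xi,h_\xi,\Delta_\xi$ are admissible,
with symbols $\iota_\kappa,\pi_\kappa,h_\kappa,m(\kappa)$.
\item If $\delta=0$, then the reduction modulo $I$ of
$\Pi_\xi(F^pH\otimes B)$ is the value of $\mathcal{P}^p$ on the deformation
over $B/I$ defined by $\xi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The matrix $\Pi_\xi$ is the composition of the chain maps
\[ (H\otimes B,\Delta_\xi)\xrightarrow{\iota_\xi}(A\otimes B,d+\mu)
\xrightarrow{e^{\bi_\xi}}(A\otimes B,d)\xrightarrow{\pi'}
(H\otimes B,\delta),\]
and it is the identity modulo $\mm$.

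(2) The operators $\iota',\pi',h',\delta$ do not lower $p$, so they are
admissible, with symbols $\iota,\pi,h,0$. The operator $\bl_\xi$ preserves
$p$ and has coefficients in $\mm$, so $\mu$ is admissible with symbol
$\bi_\kappa$. Now apply Lemma~\ref{lem.symbol} to the series of
Lemma~\ref{lem.hpl}.

(3) The construction commutes with base change, so we may assume $I=0$.
By (1) and (2), our retraction restricts to a retraction of
$(F^p\otimes B,d+\bl_\xi)$ onto $(F^pH\otimes B,0)$. Therefore
$\Pi_\xi(F^pH\otimes B)$ is the image in $H^*(X,\C)\otimes B$ of the
cohomology of $e^{\bi_\xi}(F^p\otimes B)$. This image is the value of the
period map by \cite[Thm.~12.3 and Rem.~12.4]{FM}.
\end{proof}

For $I=0$ the next statement is Griffiths transversality, cf.\
\cite[Prop.~13.1]{FM}. Notice that the derivation $v$ is not required to
preserve $I$.

\begin{proposition}[Higher transversality]\label{prop.trans}
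Assume $\delta=0$ and $R(\xi)\in K^2\otimes I$. For every $\C$-linear
derivation $v$ of $B$ and every $j\ge1$, the component of
$\Pi_\xi^{-1}v(\Pi_\xi)$ that lowers $p$ by $j+1$ has entries in $I^j$.
\end{proposition}

\begin{proof}
Contractions commute, so $v(e^{\bi_\xi}\iota_\xi)=e^{\bi_\xi}T$ with
$T=\bi_{v(\xi)}\iota_\xi+v(\iota_\xi)$. Since $\Delta_\xi=0$ we have
$de^{\bi_\xi}\iota_\xi=0$, and applying $v$ gives $(d+\mu)T=0$. It follows
that $\iota_\xi\pi_\xi T-T=(d+\mu)h_\xi T$, which is annihilated by
$\pi'e^{\bi_\xi}$. Hence $v(\Pi_\xi)=\Pi_\xi\pi_\xi T$. The component
$T_{(j+1)}$ has coefficients in $I^j$, because $\iota_\xi$ is admissible
and $v(I^{j+1})\subseteq I^j$. As $\pi_\xi$ is admissible, the same holds
for $(\pi_\xi T)_{(j+1)}$.
\end{proof}

\bigskip
\part{The nonlinear Kodaira principle}

In this part $B=\C[[t_1,\ldots,t_N]]$ is the ring of formal functions at
the origin of $H^1(X,T_X)$.

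\section{The obstruction cone}\label{sec.cone}

Kuranishi theory, see e.g.\ \cite{GM}, provides an element
$\xi\in K^1\otimes\mm$ with the following property. If $I\subseteq\mm^2$ is
the ideal generated by the coefficients of the harmonic part of $R(\xi)$,
then $R(\xi)\in K^2\otimes I$ and $\xi$ defines the semiuniversal
deformation of $X$ over $B/I$. Adding to $\xi$ an element
$\beta\in K^1\otimes I$ changes $R(\xi)$ by $D\beta$ modulo $\mm I$. We may
thus assume that the cocycle $\kappa$ of Theorem~\ref{thm.matrix} is
harmonic:
\[\kappa\in H^2(X,T_X)\otimes I/\mm I.\]
Its coefficients span $I/\mm I$, so it defines closed embeddings
\[ \sC=\Spec\sF\ \subseteq\ \Ob=(I/\mm I)^\vee\ \subseteq\ H^2(X,T_X).\]

\begin{definition}
The scheme $\sC$ is the \emph{obstruction cone} of $X$.
\end{definition}

A polynomial $f$ on $H^2(X,T_X)$ vanishes on the scheme $\sC$ if and only
if $f(\kappa)=0$ in $\sF$. If $f$ is linear, this means that it vanishes on
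$\Ob$.

By an \emph{obstruction} we mean the class in $H^2(X,T_X)$ that obstructs
the lifting of some deformation of $X$ along a surjection of Artin rings
with kernel $\C$. It is \emph{curvilinear} if the surjection is
$\C[t]/(t^{k+1})\to\C[t]/(t^k)$. The following facts are standard, cf.\
\cite[Section~4]{BF}.

\begin{lemma}\label{lem.cone}
The set of all obstructions is $\Ob$, and every curvilinear obstruction is
a point of $\sC$. Every irreducible component of $\Spec B/I$ has dimension
at least $N-\dim\sC$.
\end{lemma}

\begin{proof}
Let $B_2\to B_1$ be a surjection of Artin rings with kernel $\C$. A
deformation over $B_1$ is induced by a morphism $B/I\to B_1$, which lifts
to $\phi\colon B\to B_2$. Then $\phi$ induces a functional
$\lambda\colon I/\mm I\to\C$, and the obstruction is the class of
$R(\phi(\xi))=\lambda(\kappa)$. Every $\lambda\neq0$ arises in this way
with $B_1=B/I$.

In the curvilinear case, lift $\phi$ further to $\phi\colon B\to\C[[t]]$,
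so that $\phi(I)\subseteq(t^k)$. Sending $f\in I^j$ to the coefficient of
$t^{jk}$ in $\phi(f)$ defines a homomorphism $\sF\to\C$ that extends
$\lambda$.

Finally, $I$ has the same radical as an ideal generated by $\dim\sF$
elements \cite{NR}, and Krull's theorem gives the last assertion.
\end{proof}

\section{Equations of the obstruction cone}\label{sec.equations}

\begin{theorem}\label{thm.cone}
Let $X$ be a compact complex manifold. For every $k$, the minors of order
$r_k+1$ of $m(o)\colon H^k\to H^{k+1}$ vanish on the scheme $\sC$. In
particular, for every point $o$ of $\sC$,
\[ b_k(X)\ \le\ \dim H^k(A,\debar+\bi_o)\ \le\ \sum_{p+q=k}h^{p,q}(X).\]
\end{theorem}

\begin{proof}
Let $\Delta$ be the restriction of $\Delta_\xi$ to $H^k\otimes B$. By
Theorem~\ref{thm.matrix}(1) we have $\bigwedge^{r_k+1}\Delta=0$. An
exterior power is a restriction of a tensor power, so by
Lemma~\ref{lem.symbol} and Theorem~\ref{thm.matrix}(2)
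\[ \bigwedge\nolimits^{r_k+1}m(\kappa)|_{H^k}
=\bigwedge\nolimits^{r_k+1}\sigma(\Delta)
=\sigma\Bigl(\bigwedge\nolimits^{r_k+1}\Delta\Bigr)=0.\]
The inequalities follow from \eqref{eq.betti}, because $(H,m(o))$ computes
the cohomology of $A_o$.
\end{proof}

\begin{corollary}[Nonlinear Kodaira principle]\label{cor.kodaira}
Assume that the Fr\"olicher spectral sequence of $X$ degenerates at $E_1$,
for instance that $X$ is K\"ahler. Then all the Massey powers
$m_1,\ldots,m_{n-1}$ vanish on the scheme $\sC$. In particular they vanish
on every curvilinear obstruction, and $m_1$ vanishes on every obstruction.
\end{corollary}

\begin{proof}
All the $r_k$ are zero, so $m(\kappa)=0$. Take homogeneous components and
apply Lemma~\ref{lem.cone}.
\end{proof}

The assertion about $m_1$ is \cite[Cor.~12.6]{FM}. Let
$Z\subseteq H^2(X,T_X)$ be the algebraic set of the classes $o$ such that
$m(o)|_{H^k}$ has rank at most $r_k$ for every $k$. For K\"ahler $X$, this
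is the common zero locus of the Massey powers.

\begin{corollary}\label{cor.dimension}
Every irreducible component of the Kuranishi space of $X$ has dimension at
least $h^1(X,T_X)-\dim Z$. If $Z=\{0\}$, then $X$ is unobstructed.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm.cone} we have $\dim\sC\le\dim Z$. Now use
Lemma~\ref{lem.cone}.
\end{proof}

\section{Homotopy type}\label{sec.homotopy}

In this section $X$ is K\"ahler. The K\"ahler identities give $\de\iota=0$,
$\pi\de=0$ and $[\de,h]=0$, whence $(\iota',\pi',h')=(\iota,\pi,h)$.

Let $\fg$ be the graded Lie algebra of coderivations of the cofree
conilpotent Lie coalgebra on $H[1]$. A $C_\infty$ structure on $H$ is an
element of $\fg^1$ of square zero. Taking Taylor coefficients identifies
$\fg$ with a product of finite dimensional subspaces of the spaces
$\Hom^*(H^{\otimes k},H)$, $k\ge1$. We give $\fg$ the product topology, and
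we define scalar extensions, admissibility and symbols factor by factor.

We use homotopy transfer in the following form \cite{CG}. A retraction of
a commutative differential graded algebra onto $H$ gives a $C_\infty$
structure on $H$ and a $C_\infty$-quasi-isomorphism from $H$ to the
algebra. Each of their Taylor coefficients is a finite sum, indexed by
binary trees, of compositions of the product and of the maps of the
retraction.

Thus $(\iota,\pi,h)$ gives a structure $\nu\in\fg^1$ that preserves $p$. It
is a minimal model of both $(A,\debar)$ and $(A,d)$. Similarly,
$(\iota_o,\pi_o,h_o)$ gives a model $\nu_o$ of $A_o$, whose linear
coefficient is $m(o)$.

\begin{theorem}\label{thm.homotopy}
Let $X$ be a compact K\"ahler manifold. There is an element
$\gamma\in\fg^0\otimes\sF$, all of whose components strictly lower $p$,
such that
\[\nu_\kappa=e^{\ad\gamma}(\nu).\]
In particular, for every point $o$ of $\sC$, the algebras
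$(A,\debar+\bi_o)$ and $(A,d)$ have isomorphic minimal $C_\infty$-models.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.curvature}, $e^{\bi_\xi}$ is an isomorphism of
differential graded algebras from $(A\otimes B,d+\mu)$ to $(A\otimes B,d)$.
Transfer along $(\iota_\xi,\pi_\xi,h_\xi)$ gives a structure
$\nu_\xi\in\fg^1\otimes B$ and a quasi-isomorphism
\[ f_\xi\colon(H\otimes B,\nu_\xi)\to(A\otimes B,d+\mu).\]
By Theorem~\ref{thm.matrix}(2) and Lemma~\ref{lem.symbol}, $\nu_\xi$ is
admissible with symbol $\nu_\kappa$.

Let $f\colon(H,\nu)\to(A,d)$ be the reduction of $f_\xi$ modulo $\mm$. It
has a $C_\infty$ quasi-inverse $g$ \cite[Section~10.4]{LV}. Since $\nu$ is
minimal, $gf$ is an automorphism, and we may assume $gf=\Id$. Then
$ge^{\bi_\xi}f_\xi$ is an isomorphism from $\nu_\xi$ to $\nu$ which is the
identity modulo $\mm$. Hence $\nu_\xi$ lies in the orbit of $\nu$ under
$\exp(\fg^0\otimes\mm)$.

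We show that the conjugating element can be chosen admissible. The spaces
$\fg^0$ and $\fg^1$ are duals of vector spaces graded by $p$, and
$[-,\nu]\colon\fg^0\to\fg^1$ is the transpose of a map that preserves this
grading. Therefore its kernel $\mathfrak{z}$ has a closed graded complement
$\mathfrak{c}$, and there is a continuous map
$\rho\colon\fg^1\to\mathfrak{c}$, preserving the grading, with
$\rho[x,\nu]=x$ for $x\in\mathfrak{c}$. By $\mm$-adic approximation,
\[\exp(\fg^0\otimes\mm)=\exp(\mathfrak{c}\otimes\mm)
\exp(\mathfrak{z}\otimes\mm),\]
and the second factor fixes $\nu$. So $\nu_\xi=e^{\ad c}(\nu)$ for some
$c\in\mathfrak{c}\otimes\mm$. Applying $\rho$, we see that $c$ is a fixed
point of
\[ \Psi(x)=\rho\Bigl(\nu_\xi-\nu-\sum_{k\ge2}\frac{(\ad x)^k(\nu)}{k!}
\Bigr),\qquad x\in\mathfrak{c}\otimes\mm.\]
The map $\Psi$ is $\mm$-adically contracting and preserves admissibility.
It follows that $c=\lim_k\Psi^k(0)$ is admissible.

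Set $\gamma=\sigma(c)$. Taking symbols gives
$\nu_\kappa=e^{\ad\gamma}(\nu)$, and $\gamma$ strictly lowers $p$ because
$c$ has coefficients in $\mm$. For the same reason the value of $\gamma$ at
a point $o$ of $\sC$ is a locally nilpotent coderivation, whose exponential
is an isomorphism from $\nu$ to $\nu_o$.
\end{proof}

\begin{corollary}\label{cor.ring}
For every point $o$ of $\sC$ the algebra $A_o$ is formal. Moreover, under
the identification $\pi_o\colon H^*(A_o)\simeq H$, there is a ring
isomorphism $H^*(A,\debar)\to H^*(A_o)$ equal to the identity plus terms
that lower $p$.
\end{corollary}

\begin{proof}
The de Rham algebra of $X$ is formal \cite{DGMS}. The ring isomorphism is
the linear coefficient of $e^\gamma$, evaluated at $o$.
\end{proof}

\bigskip
\part{Examples}

On a tensor product of complexes we use the tensor product of the
retractions. For two factors its homotopy is $1\otimes h+h\otimes\iota\pi$.
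By the K\"unneth formula and Remark~\ref{rem.invariance}, this computes
the first nonzero Massey power of the classes considered below.

\section{Products of curves}\label{sec.curves}

Let $\Gamma$ be the hyperelliptic curve $y^2=f(x)$ of genus $3$, with $f$
separable of degree $8$. The space $H^0(\Gamma,K_\Gamma^2)$ is spanned by
the differentials invariant under the hyperelliptic involution and by
$dx^2/y$, which vanishes at all the Weierstrass points. Let
$\zeta\in A^{0,1}(T_\Gamma)$ represent a class in
$H^1(T_\Gamma)=H^0(K_\Gamma^2)^\vee$ that annihilates the invariant
differentials but not $dx^2/y$.

For $k=4,6$ choose a factor $g_k$ of $f$ of degree $k$, and let $\psi_k$ be
the local system of order two on $\Gamma$ defined by $\sqrt{g_k}$. Its
Dolbeault cohomology is concentrated in total degree $1$, and
\[ H^0(K_\Gamma\otimes\psi_4)=\Bigl\langle\frac{dx}{\sqrt{g_4}},
\frac{\sqrt{g_4}\,dx}{y}\Bigr\rangle,\qquad
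H^0(K_\Gamma\otimes\psi_6)=\Bigl\langle\omega_1=\frac{dx}{\sqrt{g_6}},\
\omega_2=\frac{x\,dx}{\sqrt{g_6}}\Bigr\rangle.\]
By Serre duality, the action of $\bi_\zeta$ on $H^0(K_\Gamma\otimes\psi)$
is computed by evaluating $\zeta$ on products of two sections. Hence
$\bi_\zeta$ is zero in cohomology for the trivial local system and for
$\psi_6$, and it is nonzero for $\psi_4$.

Write $\bi_\zeta\omega_a=\debar u_a$ and set
$\theta=u_1\omega_2-u_2\omega_1$. This Koszul construction is familiar from
the infinitesimal Torelli problem \cite{LPW}.

\begin{lemma}\label{lem.theta}
The form $\theta$ is holomorphic and nonzero.
\end{lemma}

\begin{proof}
We have $\debar\theta=\bi_\zeta(\omega_1\wedge\omega_2)=0$. The common zero
divisor $W$ of $\omega_1,\omega_2$ is the sum of two Weierstrass points. If
$\theta=0$, then $u_1/\omega_1=u_2/\omega_2$ is a smooth section of
$T_\Gamma(W)$ whose image under $\debar$ is $\zeta$. Then $\zeta$
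annihilates $H^0(K_\Gamma^2(-W))$, which is absurd because this space
contains $dx^2/y$.
\end{proof}

Set $b=\overline\theta$. Number the factors of $\Gamma^n$ from $0$ to
$n-1$, and let $X$ be the unramified double cover of $\Gamma^n$ defined by
the local system
\[\psi=\C\boxtimes\psi_6\boxtimes\cdots\boxtimes\psi_6\boxtimes\psi_4.\]
It is a projective $n$-fold with ample canonical bundle. Denote by $b_i$
and $\zeta_i$ the copies of $b$ and $\zeta$ on the $i$-th factor.

\begin{theorem}\label{thm.curves}
For $n\ge2$, the class $o=\sum_{i=1}^{n-1}b_{i-1}\wedge\zeta_i$ in
$H^2(X,T_X)$ satisfies $m_j(o)=0$ for $j<n-1$ and $m_{n-1}(o)\ne0$.
\end{theorem}

\begin{proof}
The complex $A$ is the direct sum of the forms on $\Gamma^n$ with
coefficients in $\C$ and in $\psi$. We replace each summand by the tensor
product of the complexes of the factors.

Expand $m_j(o)$ into monomials in the operators $b_{i-1}\bi_{\zeta_i}$. In
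a nonzero monomial no index $i$ occurs twice, because $\bi_{\zeta_i}$
lowers the holomorphic degree on the $i$-th curve. Let $T$ be the set of
the $j$ indices that occur. Up to sign, the monomial is a tensor product of
operators on the cohomology of the factors. If $i\in T$ and $i+1\notin T$,
the $i$-th of these operators is $0$ or $\pi\bi_\zeta\iota$. This forces
$i=n-1$ and coefficients in $\psi$. Thus $T=\{a+1,\ldots,n-1\}$ for some
$a\ge 0$. The $a$-th operator is $0$ or $\pi b\iota$, which vanishes on the
cohomology of $\psi_6$ for degree reasons. Therefore $a=0$ and $j=n-1$.

It remains to prove that $m(o)\ne0$. Define complexes $M_i$, with
endomorphisms $\phi_i$ of degree zero and square zero, by descending
induction. Let $M_{n-1}=(A_\Gamma(\psi_4),\debar)$ and
$\phi_{n-1}=\bi_\zeta$. For $1\le i<n-1$ let
\[ M_i=\bigl(A_\Gamma(\psi_6)\otimes M_{i+1},\
\debar\otimes1+1\otimes d_{M_{i+1}}+b\otimes\phi_{i+1}\bigr),\qquad
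\phi_i=\bi_\zeta\otimes1.\]
We claim that every $\phi_i$ is nonzero in cohomology. This is known for
$i=n-1$. Let $z\in M_{i+1}$ be a cocycle such that $z'=\phi_{i+1}z$ is not
exact, and choose $v\in A^{1,0}_\Gamma(\psi_6)$ with
$\debar v=b\wedge\omega_1$. Then $\omega_1\otimes z-v\otimes z'$ is a
cocycle of $M_i$, and
\[ \phi_i(\omega_1\otimes z-v\otimes z')=d_{M_i}(u_1\otimes z)-w\otimes z',
\qquad w=u_1b+\bi_\zeta v.\]
From $\omega_2\wedge v=0$ we get
$\omega_2\wedge\bi_\zeta v=-\debar u_2\wedge v$. By Stokes' theorem and
Lemma~\ref{lem.theta},
\[ \int_\Gamma\omega_2\wedge w=\int_\Gamma u_1\omega_2\wedge b
+\int_\Gamma u_2\,b\wedge\omega_1=\int_\Gamma\theta\wedge\overline\theta
\neq0.\]
So $w$ belongs to a complement $U$ of the exact forms in
$A_\Gamma^{0,1}(\psi_6)$. Now $U\otimes M_{i+1}$ is a subcomplex of the
direct summand $A_\Gamma^{0,*}(\psi_6)\otimes M_{i+1}$ of $M_i$. The
quotient is acyclic, because $H^0(\Gamma,\psi_6)=0$ and $\phi_{i+1}$ is
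nilpotent. Hence $w\otimes z'$ is not exact, and the claim follows.

Finally, $A^{0,*}_\Gamma\otimes M_1$, with its differential twisted by
$b\otimes\phi_1$, is a direct summand of our model of $A_o$. It is
quasi-isomorphic to its subcomplex
$(\C\oplus\overline{H^0(K_\Gamma)})\otimes M_1$, so its cohomology has
dimension
\[4\dim H^*(M_1)-2\rank H^*(\phi_1)<4\dim H^*(M_1).\]
The right hand side is at most the dimension of the $\debar$-cohomology of
the same summand. Thus $m(o)\ne0$.
\end{proof}

For $n\ge3$ the class $o$ satisfies Kodaira's principle, and it is excluded
from $\sC$ by Corollary~\ref{cor.kodaira}. In particular
$\dim Z<\dim\ker m_1$. The next example, which is close to Harris'
computation of the variation of the harmonic volume \cite{Har}, shows that
Theorem~\ref{thm.homotopy} is stronger still.

\begin{example}
On $\Gamma^2$ the class $o=b_0\wedge\zeta_1$ has $m(o)=0$. Let
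$\alpha,\alpha'$ be holomorphic $1$-forms without common zeros on the
factor numbered $1$, and write $\bi_\zeta\alpha=\debar u$,
$\bi_\zeta\alpha'=\debar u'$. An isomorphism as in Corollary~\ref{cor.ring}
would send them to the classes of cocycles $\alpha+ub_0+c$ and
$\alpha'+u'b_0+c'$ with exact product, where $c,c'\in H^{0,1}$. The part of
type $(1,1)$ of this product gives
\[ b_0\wedge(u\alpha'-u'\alpha)+c\wedge\alpha'+\alpha\wedge c'=0
\quad\text{in }H^{1,1}.\]
So the holomorphic form $u\alpha'-u'\alpha$ is a linear combination of
$\alpha,\alpha'$, and it vanishes after adding constants to $u,u'$. As in
Lemma~\ref{lem.theta}, $\zeta$ would then be exact. Hence $o$ lies in $Z$
but fails the conclusion of Corollary~\ref{cor.ring}.
\end{example}

\section{Surfaces failing infinitesimal Torelli}\label{sec.surfaces}

Kodaira's principle can be strengthened by applying it on finite unramified
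covers \cite[Cor.~B]{Man04}. The quadratic equations do not follow from
this stronger form either.

\begin{proposition}
Let $S$ be a simply connected projective surface with two holomorphic
$2$-forms $\omega_1,\omega_2$ whose common zero set $W$ is finite. Assume
that the differential of the period map of $S$ has a nonzero class $\zeta$
in its kernel. Let $X=\Gamma\times S$, with $\Gamma$ any curve of positive
genus. Then there is $o\in H^2(X,T_X)$ with $m_2(o)\neq0$ that acts
trivially on the Dolbeault cohomology of every finite unramified cover
of $X$.
\end{proposition}

\begin{proof}
Choose a form representing $\zeta$ and write
$\bi_\zeta\omega_a=\debar\beta_a$. Then
$\theta=\beta_1\otimes\omega_2-\beta_2\otimes\omega_1$ is a holomorphic
section of $\Omega^1_S\otimes K_S$. If it were zero, there would be a
smooth vector field $v$ on $S\setminus W$ with $\bi_v\omega_a=\beta_a$ for
$a=1,2$, and $\zeta$ would be exact on $S\setminus W$. This is impossible,
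since $H^1_W(S,T_S)=0$. By Serre duality there is
$\eta\in A^{0,2}_S(T_S)$ such that
\[\langle\eta,\theta\rangle=\int_S\bi_\eta\beta_1\wedge\omega_2
-\bi_\eta\beta_2\wedge\omega_1\neq0.\]

Let $b\ne0$ be an antiholomorphic $1$-form on $\Gamma$ and set
$o=b\wedge\zeta+\eta$. The odd cohomology of $S$ vanishes, so $\zeta$ and
$\eta$ both act trivially on $H^*(S)$. The covers of $X$ are products of
$S$ with covers of $\Gamma$, and $o$ acts trivially on their cohomology.

Write $\bi_\eta\omega_1=\debar\tau$. Then
$\bi_o\omega_1=\debar(\tau-b\wedge\beta_1)$, and $m_2(o)\omega_1$ is the
class of
\[ -\bi_o(\tau-b\wedge\beta_1)=-b\wedge(\bi_\zeta\tau+\bi_\eta\beta_1).\]
Using $\omega_2\wedge\tau=0$, Stokes' theorem and
$\beta_2\wedge\omega_1=0$, in this order, we find
\[ \int_S\omega_2\wedge\bi_\zeta\tau=-\int_S\debar\beta_2\wedge\tau
=-\int_S\beta_2\wedge\bi_\eta\omega_1
=-\int_S\bi_\eta\beta_2\wedge\omega_1.\]
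Hence $\int_S\omega_2\wedge(\bi_\zeta\tau+\bi_\eta\beta_1)
=\langle\eta,\theta\rangle\ne0$.
\end{proof}

Such surfaces exist. The minimal elliptic surface
\[y^2=x^3+t^3(t-1)^3(t-\lambda)^3x,\qquad \lambda\neq0,1,\]
has four fibres of type $\mathrm{III}^*$. It is simply connected, its
canonical system is the elliptic pencil, and the zero section and the fibre
components span $H^{1,1}$, which has dimension $30$. It is thus extremal,
with $p_g=2$ and constant $j$-invariant, and such a surface fails
infinitesimal Torelli by Kloosterman's theorem \cite{Klo}.

\section{Non-K\"ahler manifolds}\label{sec.nonkaehler}

The lower bound of Theorem~\ref{thm.cone} can be attained in all degrees
without Fr\"olicher degeneration.

\begin{example}
Let $X$ be the product of a two-dimensional complex torus and the Iwasawa
manifold. The latter has a holomorphic coframe
$\varphi_1,\varphi_2,\varphi_3$ with $d\varphi_1=d\varphi_2=0$ and
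$d\varphi_3=-\varphi_1\wedge\varphi_2$. Let $v_1,v_2,v_3$ be the dual
frame, and let $a_1,a_2$ be a basis of constant $(0,1)$-forms on the torus.
The element $t(a_1v_1+a_2v_2)$ has curvature $t^2o$, where
$o=(a_1\wedge a_2)v_3$. So $o$ is a curvilinear obstruction.

Invariant forms compute de Rham and Dolbeault cohomology \cite{Nom,Sak},
hence also the cohomology of $A_o$. They form an exterior algebra on ten
generators. The differential $\debar+\bi_o$ sends $\varphi_3$ to
$a_1\wedge a_2$, sends $\overline\varphi_3$ to
$-\overline\varphi_1\wedge\overline\varphi_2$, and annihilates the other
generators. Up to a signed permutation of the generators this is $d$.
Therefore $\dim H^k(A_o)=b_k(X)$ for every $k$, although $b_1(X)=8$ and
$\dim H^1=9$.
\end{example}

We end by showing that the Massey powers can be nonzero on $\Ob$. In that
case their vanishing on $\sC$ is not a consequence of any linear condition
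on obstructions.

Let $M=(\C^j\setminus\{0\})/(z\sim2z)$ be a Hopf manifold, with $j\ge2$. It
is diffeomorphic to $S^1\times S^{2j-1}$, and its nonzero Hodge numbers are
$h^{0,0}=h^{0,1}=h^{j,j-1}=h^{j,j}=1$ \cite{Ise}. If $Y$ is compact
K\"ahler, the Fr\"olicher spectral sequence of $Y\times M$ therefore
degenerates at $E_1$.

\begin{lemma}\label{lem.hopf}
Let $v$ be a holomorphic vector field without zeros on $M$, and let $\beta$
be an antiholomorphic $2$-form on $Y$ with $\beta^j\neq0$. Then the class
$o=\beta v$ on $Y\times M$ has $m_k(o)=0$ for $k<j$ and $m_j(o)\neq0$.
\end{lemma}

\begin{proof}
Choose a $(1,0)$-form $\alpha$ on $M$ with $\bi_v\alpha=1$. The graded
commutator of $\debar+\bi_v$ with multiplication by $\alpha$ is
multiplication by the invertible form $1+\debar\alpha$. So $\debar+\bi_v$
is acyclic. By Lemma~\ref{lem.hpl}, the operators
$m_k(v)=\pi\bi_v(h\bi_v)^{k-1}\iota$ are not all zero. Now $m_k(v)$ lowers
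$p$ by $k$, and the cohomology of $M$ has $p\in\{0,j\}$. Hence
$m_k(v)\neq0$ exactly for $k=j$.

For $k\le j$, the terms of $m_k(o)$ that contain the homotopy of $Y$
involve some $m_i(v)$ with $i<j$, and so they vanish. The remaining term is
$\pm[\beta^k]\otimes m_k(v)$.
\end{proof}

\begin{proposition}
For every $j\ge2$ there are a compact complex manifold $X$, with
Fr\"olicher spectral sequence degenerating at $E_1$, and an obstruction
$o\in\Ob$ whose first nonzero Massey power is $m_j(o)$. In particular
$\dim H^k(A_o)<b_k(X)$ for some $k$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem.hopf} to a torus $Y$ of dimension $2j$, a constant
nondegenerate $(0,2)$-form $\beta$, and the linear vector field $v$ given
by an invertible matrix of trace zero. For constant $(0,1)$-forms $a_1,a_2$
on $Y$ and linear vector fields $v_1,v_2$ on $M$, the curvature of
$t(a_1v_1+a_2v_2)$ is $t^2(a_1\wedge a_2)[v_1,v_2]$. So the classes
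$(a_1\wedge a_2)[v_1,v_2]$ belong to the vector space $\Ob$. Since
$\mathfrak{sl}_j$ is spanned by commutators, $\beta v$ belongs to $\Ob$ as
well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} R. Bandiera and M. Manetti, \emph{Algebraic models of local
period maps and Yukawa algebras}, arXiv:1506.05753.

\bibitem{BF} K. Behrend and B. Fantechi, \emph{The intrinsic normal cone},
Invent. Math. \textbf{128} (1997).

\bibitem{BT} L. Brantner and L. Taelman, \emph{Deformations and lifts of
Calabi--Yau varieties in characteristic $p$}, arXiv:2407.09256.

\bibitem{CL} J. B. Carrell and D. I. Lieberman, \emph{Holomorphic vector
fields and Kaehler manifolds}, Invent. Math. \textbf{21} (1973).

\bibitem{CG} X. Z. Cheng and E. Getzler, \emph{Transferring homotopy
commutative algebraic structures}, J. Pure Appl. Algebra \textbf{212}
(2008).

\bibitem{Cle} H. Clemens, \emph{Geometry of formal Kuranishi theory}, Adv.
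Math. \textbf{198} (2005).

\bibitem{DGMS} P. Deligne, P. Griffiths, J. Morgan and D. Sullivan,
\emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math.
\textbf{29} (1975).

\bibitem{DN} C. Di Natale, \emph{A period map for global derived stacks},
arXiv:1407.5906.

\bibitem{FM} D. Fiorenza and M. Manetti, \emph{$L_\infty$-algebras, Cartan
homotopies and period maps}, arXiv:math/0605297.

\bibitem{FM09} D. Fiorenza and M. Manetti, \emph{A period map for
generalized deformations}, arXiv:0808.0140.

\bibitem{GM} W. M. Goldman and J. J. Millson, \emph{The homotopy invariance
of the Kuranishi space}, Illinois J. Math. \textbf{34} (1990).

\bibitem{Har} B. Harris, \emph{Harmonic volumes}, Acta Math. \textbf{150}
(1983).

\bibitem{HK} J. Huebschmann and T. Kadeishvili, \emph{Small models for
chain algebras}, Math. Z. \textbf{207} (1991).

\bibitem{Ise} M. Ise, \emph{On the geometry of Hopf manifolds}, Osaka Math.
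J. \textbf{12} (1960).

\bibitem{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by
cosections}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem{KP} Y.-H. Kiem and H. Park, \emph{Cosection localization via
shifted symplectic geometry}, arXiv:2504.19542.

\bibitem{Klo} R. Kloosterman, \emph{Extremal elliptic surfaces and
infinitesimal Torelli}, Michigan Math. J. \textbf{52} (2004);
arXiv:math/0210386.

\bibitem{LPW} D. Lieberman, C. Peters and R. Wilsker, \emph{A theorem of
local-Torelli type}, Math. Ann. \textbf{231} (1977).

\bibitem{LRY} K. Liu, S. Rao and X. Yang, \emph{Quasi-isometry and
deformations of Calabi--Yau manifolds}, Invent. Math. \textbf{199} (2015).

\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads},
Grundlehren Math. Wiss. \textbf{346}, Springer (2012).

\bibitem{Man04} M. Manetti, \emph{Cohomological constraint on deformations
of compact K\"ahler manifolds}, Adv. Math. \textbf{186} (2004);
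arXiv:math/0105175.

\bibitem{Man22} M. Manetti, \emph{Lie methods in deformation theory},
Springer (2022).

\bibitem{Nom} K. Nomizu, \emph{On the cohomology of compact homogeneous
spaces of nilpotent Lie groups}, Ann. of Math. \textbf{59} (1954).

\bibitem{NR} D. G. Northcott and D. Rees, \emph{Reductions of ideals in
local rings}, Proc. Cambridge Philos. Soc. \textbf{50} (1954).

\bibitem{OT} J. Oh and R. P. Thomas, \emph{Counting sheaves on Calabi--Yau
$4$-folds, I}, Duke Math. J. \textbf{172} (2023).

\bibitem{Ran} Z. Ran, \emph{Universal variations of Hodge structure and
Calabi--Yau--Schottky relations}, Invent. Math. \textbf{138} (1999).

\bibitem{RT} S. Rollenske and R. P. Thomas, \emph{Smoothing nodal
Calabi--Yau $n$-folds}, J. Topol. \textbf{2} (2009).

\bibitem{Sak} Y. Sakane, \emph{On compact complex parallelisable
solvmanifolds}, Osaka J. Math. \textbf{13} (1976).

\bibitem{WX} X. Wan and W. Xia, \emph{Obstructions of deforming complex
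structures and cohomology contractions}, arXiv:2512.02446.

\bibitem{Zou} H. Zou, \emph{Bogomolov--Tian--Todorov theorems via
crystalline periods of differential forms}, arXiv:2612.50199.

\end{thebibliography}

\end{document}
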